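\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage[margin=3.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ch}{\mathrm{ch}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\Map}{\mathcal{M}\mathrm{ap}}
\newcommand{\scrZ}{\mathscr{Z}}
\newcommand{\sq}{\mathbin{\square}}

\begin{document}

\title[The Refined Chern-Dold Character via Acyclic Models]{The Refined Chern-Dold Character:\\ A Short Proof by Acyclic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Upmeier lifted the Chern-Dold character to a $2$-monoidal functor that turns both loop compositions of maps into addition of singular cocycles. We give a short proof of this theorem. The functor is a chain-level Hurewicz map followed by a slant product, and all its coherence conditions hold because a wedge of $2$-spheres has no third homology. We also recover the addition of Hopkins-Singer differential cocycles, from a single $3$-chain on $S^2\vee S^2$.
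\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a generalized cohomology theory and put $V^*=E^*(S^0)\otimes\mathbb R$. The Chern-Dold character \cite{Dold} is a transformation of reduced cohomology theories
\begin{equation}\label{classical}
\ch\colon E^n(X)\longrightarrow H^n(X;V)=\prod_{i+j=n}H^i(X;V^j).
\end{equation}
Represent $E$ by a spectrum $(E_n,\varepsilon_n)$ whose structure maps are adjoint to homeomorphisms $E_n\cong\Omega E_{n+1}$. Each side of \eqref{classical} is then the set of isomorphism classes of a groupoid. On the left we have the groupoid $\Map(X,E_n)$ of maps and homotopies, and on the right the groupoid $\scrZ^n(X)$ of singular cocycles. The first has two products, coming from $E_n\cong\Omega^2E_{n+2}$, and the second has its addition.

We give a new proof of the main theorem of Upmeier \cite{Up}, which says that the character respects these operations coherently. A \emph{fundamental cocycle} is any $\iota_n\in Z^n(E_n;V)$ representing $\ch[\id_{E_n}]$.

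\begin{theorem}\label{main}
For every $E$, every representing spectrum $(E_n,\varepsilon_n)$ and every $n$, there are $2$-monoidal functors
\[
\ch_X\colon\Map(X,E_n)\longrightarrow\scrZ^n(X),
\]
natural in $X$, that induce \eqref{classical} on isomorphism classes. Given any fundamental cocycle $\iota_n$, they can be chosen so that on maps $f$ and homotopies $H$
\begin{equation}\label{formula}
\ch_X(f)=f^*\iota_n,\qquad \ch_X(H)=H^*\iota_n/[I].
\end{equation}
\end{theorem}

Section~\ref{sec:mon} contains the definitions. The functor will be the composite
\begin{equation}\label{composite}
\Map(X,E_n)\cong\Pi_1\Omega^2W\xrightarrow{\ \eta\ }\scrZ_2(W)\xrightarrow{\ \phi\ }\scrZ^n(X),\qquad W=E_{n+2}^X,
\end{equation}
where $\scrZ_2(W)$ is the groupoid of integral $2$-cycles. Here $\phi$ is a slant product, so it is strictly additive. The functor $\eta$ is the Hurewicz map, which is defined for every space $W$. Its coherence can therefore be tested on wedges of $2$-spheres, where every diagram in $\scrZ_2$ commutes. This is done in Section~\ref{sec:cycle}, and Theorem~\ref{main} follows in Section~\ref{sec:chern}.

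The application in \cite{Up} concerns the differential cohomology of Hopkins and Singer \cite{HS}. A \emph{differential $n$-cocycle} on a manifold $M$ is a triple $(c,\omega,h)$, where $c\colon M\to E_n$ is a map, $\omega\in\Omega^n(M;V)$ is a closed form, and $h\in C^{n-1}(M;V)$ satisfies $\delta h=\omega-c^*\iota_n$. Identifying the two ends of each differential cocycle on $[0,1]\times M$ gives the set $\hat E^n(M)$. In Section~\ref{sec:app} we deduce the second theorem of \cite{Up}, in which $\alpha_n\colon E_n\times E_n\to E_n$ is loop composition.

\begin{theorem}\label{addition}
For arbitrary fundamental cocycles $\iota_n$ there are reduced cochains $A_n\in C^{n-1}(E_n\times E_n;V)$, coherent in the sense of Theorem~\ref{coherence}, such that
\begin{equation}\label{sum}
(c_1,\omega_1,h_1)+(c_2,\omega_2,h_2)=\bigl(\alpha_n(c_1,c_2),\,\omega_1+\omega_2,\,h_1+h_2+(c_1,c_2)^*A_n\bigr)
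\end{equation}
makes $\hat E^n(M)$ an abelian group, naturally in $M$.
\end{theorem}

The proof in \cite{Up} passes through a spectrum of simplicial cocycle spaces. It uses fundamental cocycles that are strictly compatible with the structure maps \cite[4.8]{HS}, moves $2$-monoidal structures across equivalences by doctrinal adjunction \cite{Kelly}, and compares loop composition with addition by a theorem of Joyal and Street \cite{JS} and explicit homotopies. We need none of these steps. Our argument uses elementary singular homology and the fact that \eqref{classical} commutes with suspension.

The closest earlier argument is sketched, for one product, in the appendix of \cite{UpBi}. The idea of obtaining the monoidal constraint by integrating over a chain that witnesses concatenation appears there. Its coherence is checked by rebuilding the monoidal category from explicit horn fillers. For rationally even $E$, the group law is obtained in \cite[Section~2.5]{UpProd} from the vanishing of odd cohomology of powers of $E_n$, $n$ even. We use a vanishing statement about the spheres that parametrize the loops, which holds regardless of $E$. The method is that of acyclic models, due to Eilenberg and Mac~Lane \cite{EM}.

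\section{Background on $2$-Monoidal Categories}\label{sec:mon}

Spaces are pointed and compactly generated, and $I=[0,1]$. Chains and cochains are singular and relative to the base point. Chains have integer coefficients, while $C^m(X)=\prod_i\operatorname{Hom}(C_i(X),V^{m-i})$ and $\delta u=u\circ\partial$. We write $\equiv$ for equality modulo coboundaries.

\begin{definition}[{\cite[Section~5]{JS}, \cite[Section~2]{Up}}]
A \emph{$2$-monoidal category} has two monoidal structures $\varobar,\varominus$ with a common unit $\mathbf 1=\mathbf 1\varobar\mathbf 1=\mathbf 1\varominus\mathbf 1$, and a natural interchange isomorphism
\[
(f\varominus g)\varobar(j\varominus k)\longrightarrow(f\varobar j)\varominus(g\varobar k)
\]
that makes each product a monoidal functor for the other. A \emph{$2$-monoidal functor} is a functor $F$ with $F\mathbf 1=\mathbf 1$, together with a monoidal structure
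\[
F^{\sq}_{f,g}\colon F(f\sq g)\longrightarrow Ff\sq Fg
\]
for each $\sq\in\{\varobar,\varominus\}$. These must have identity unit constraints and respect the interchange. It is \emph{strict} if all $F^{\sq}_{f,g}$ are identities.
\end{definition}

Only two kinds of example occur below.

\begin{example}\label{loops}
Let $S^2=I^2/\partial I^2$. On the fundamental groupoid $\Pi_1\Omega^2W$, let $\varobar$ and $\varominus$ be concatenation in the first and second coordinate. The unit is the constant map and the interchange is the identity. For either product, the constraints
\[
a_{f,g,j}\colon(f\sq g)\sq j\to f\sq(g\sq j),\qquad l_f\colon\mathbf 1\sq f\to f,\qquad r_f\colon f\sq\mathbf 1\to f
\]
are the usual reparametrizations. The Eckmann-Hilton homotopy gives a braiding $s_{f,g}\colon g\varobar f\to f\varobar g$. Composition with a map $W\to W'$ preserves all this structure strictly. The groupoid $\Map(X,E_n)=\Pi_1E_n^X$ receives its structure from the homeomorphism $E_n^X\cong\Omega^2(E_{n+2}^X)$.
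\end{example}

\begin{example}\label{linear}
A homomorphism $d\colon P\to Q$ of abelian groups defines a groupoid with object set $Q$, whose morphisms $x\to y$ are the $u\in P$ with $du=y-x$. Composition and both products are addition, and all constraints are identities. A commutative square of homomorphisms induces a strict $2$-monoidal functor. The groupoid $\scrZ^n(X)$ is the one defined by
\[
\delta\colon C^{n-1}(X)/\delta C^{n-2}(X)\longrightarrow Z^n(X).
\]
(The convention $du=x-y$ of \cite[Section~2]{Up} gives a naturally and strictly isomorphic category, by $u\mapsto-u$.)
\end{example}

Let $F$ be a functor from a category of the first kind to one of the second, with $F\mathbf 1=0$. Morphisms $F^{\sq}_{f,g}\colon F(f\sq g)\to Ff+Fg$ make $F$ a $2$-monoidal functor precisely when
\begin{align}
F(H\sq K)+F^{\sq}_{f',g'}&=F^{\sq}_{f,g}+F(H)+F(K),\tag{M1}\label{M1}\\
F^{\sq}_{f\sq g,j}+F^{\sq}_{f,g}&=F(a_{f,g,j})+F^{\sq}_{f,g\sq j}+F^{\sq}_{g,j},\tag{M2}\label{M2}\\
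F^{\sq}_{\mathbf 1,f}=F(l_f),\qquad F^{\sq}_{f,\mathbf 1}&=F(r_f),\tag{M3}\label{M3}\\
F^{\varobar}_{f\varominus g,j\varominus k}+F^{\varominus}_{f,g}+F^{\varominus}_{j,k}&=F^{\varominus}_{f\varobar j,g\varobar k}+F^{\varobar}_{f,j}+F^{\varobar}_{g,k}\tag{M4}\label{M4}
\end{align}
for both products, all objects $f,g,j,k$, and all morphisms $H\colon f\to f'$, $K\colon g\to g'$. These are the naturality, associativity, unit and interchange axioms. We call $F$ \emph{braided} if in addition
\begin{equation}
F^{\varobar}_{g,f}=F(s_{f,g})+F^{\varobar}_{f,g}.\tag{M5}\label{M5}
\end{equation}
In each equation the two sides are parallel morphisms, that is, they have the same source and the same target.

Maps of spaces induce strict functors in all our examples. A family of $2$-monoidal functors is thus \emph{natural} when its values on objects, its values on morphisms, and its constraints $F^{\sq}$ commute with the induced maps.

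\section{The Cycle Groupoid of a Space}\label{sec:cycle}

\begin{definition}
The \emph{cycle groupoid} $\scrZ_2(W)$ is obtained by applying Example~\ref{linear} to $\partial\colon C_3(W)/\partial C_4(W)\to Z_2(W)$.
\end{definition}

Two objects are isomorphic exactly when they are homologous. Two parallel morphisms differ by an element of $H_3(W)$, and so
\begin{equation}\label{thin}
\text{if $H_3(W)=0$, then parallel morphisms in $\scrZ_2(W)$ are equal.}
\end{equation}

We use the shuffle product $\times\colon C_*(W)\otimes C_*(X)\to C_*(W\wedge X)$. It is natural, associative and graded commutative at the level of chains, and it satisfies $\partial(c\times\sigma)=\partial c\times\sigma+(-1)^{|c|}c\times\partial\sigma$; see \cite[Section~5]{EM2}. Let $[I]\in C_1(I_+)$ be the standard $1$-simplex, and fix a cycle $z\in C_2(S^2)$ representing the fundamental class.

\begin{definition}
The \emph{Hurewicz functor} $\eta\colon\Pi_1\Omega^2W\to\scrZ_2(W)$ is given on maps $f\colon S^2\to W$ and homotopies $H\colon I_+\wedge S^2\to W$ by
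\[
\eta(f)=f_*z,\qquad\eta(H)=H_*([I]\times z).
\]
\end{definition}

These are the values on $0$- and $1$-simplices of the homomorphism
\[
C_*(\Omega^2W)\longrightarrow C_{*+2}(W),\qquad\tau\longmapsto\ev_*(\tau\times z),
\]
which commutes with $\partial$. In any space, paths homotopic relative to their end points differ by a boundary, and the concatenation of two paths differs from their sum by a boundary \cite[proof of Theorem~2A.1]{Hatcher}. So $\eta$ is a well-defined functor. It is natural in $W$, and $\eta(\mathbf 1)=0$.

\begin{proposition}\label{hurewicz}
The functors $\eta$ have a unique $2$-monoidal structure that is natural in $W$. It is braided.
\end{proposition}

\begin{proof}
Let $i_1,i_2\colon S^2\to S^2\vee S^2$ be the inclusions, so that $i_1\sq i_2$ is a pinch map. Its composite with either projection to $S^2$ is homotopic to the identity. Hence $\eta(i_1\sq i_2)$ is homologous to $\eta(i_1)+\eta(i_2)$. By \eqref{thin} there is exactly one morphism
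\[
m^{\sq}\colon\eta(i_1\sq i_2)\longrightarrow\eta(i_1)+\eta(i_2)\qquad\text{in }\scrZ_2(S^2\vee S^2).
\]
Objects $f,g$ of $\Pi_1\Omega^2W$ define a map $\langle f,g\rangle\colon S^2\vee S^2\to W$ that carries $i_1$, $i_2$, $i_1\sq i_2$ to $f$, $g$, $f\sq g$. Naturality forces the definition
\[
\eta^{\sq}_{f,g}=\langle f,g\rangle_*m^{\sq}\colon\eta(f\sq g)\longrightarrow\eta(f)+\eta(g).
\]
This is indeed natural, since $p\circ\langle f,g\rangle=\langle pf,pg\rangle$ for every $p\colon W\to W'$.

It remains to check \eqref{M1}--\eqref{M5}. Let $U$ be the wedge of four copies of $I_+\wedge S^2$. It is homotopy equivalent to a wedge of $2$-spheres, so $H_3(U)=0$. By \eqref{thin}, all the equations hold for $W=U$.

Now let $W$ be arbitrary. The inclusions of the four summands are paths in $\Omega^2U$, and any four paths in $\Omega^2W$ are their images under a map $p\colon U\to W$. An instance of \eqref{M1} is specified by two paths. An instance of \eqref{M2}--\eqref{M5} is specified by at most four objects, which we regard as the initial points of constant paths. In either case the data come from $U$ along some $p$. Composition with $p$ preserves the structure of Example~\ref{loops}, and $\eta$, $\eta^{\sq}$ are natural. The equation for $W$ is therefore obtained by applying $p_*$ to the corresponding equation for $U$.
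\end{proof}

\section{The $2$-Monoidal Chern-Dold Functor}\label{sec:chern}

For $u\in C^m(W\wedge X)$ and $c\in C_k(W)$, define the slant product $u/c\in C^{m-k}(X)$ by $(u/c)(\sigma)=u(c\times\sigma)$. The boundary formula for $\times$ gives
\begin{equation}\label{stokes}
(\delta u)/c=u/\partial c+(-1)^k\delta(u/c).
\end{equation}

\subsection{Fundamental Cocycles}

Fix $n$ and any fundamental cocycle $\iota_{n+2}$. The adjoint $e\colon S^2\wedge E_n\to E_{n+2}$ of the homeomorphism $E_n\cong\Omega^2E_{n+2}$ represents the double suspension of $[\id_{E_n}]$. We orient $S^2$ so that slant product with $z$ inverts the double suspension in ordinary cohomology. Since \eqref{classical} commutes with suspension,
\begin{equation}\label{desuspend}
\iota_n'=e^*\iota_{n+2}/z\in Z^n(E_n)
\end{equation}
is a fundamental cocycle.

\begin{lemma}\label{slant}
Let $W=E_{n+2}^X$, and let $\ev\colon W\wedge X\to E_{n+2}$ be the evaluation. Then $\phi(c)=\ev^*\iota_{n+2}/c$ defines a strict $2$-monoidal functor $\phi\colon\scrZ_2(W)\to\scrZ^n(X)$, natural in $X$.
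\end{lemma}

\begin{proof}
The homomorphisms $\phi\colon C_k(W)\to C^{n+2-k}(X)$ are natural in $X$. By \eqref{stokes} they satisfy $\phi(\partial c)=(-1)^{k+1}\delta\phi(c)$. For $k=2$ and $k=4$ this shows that $2$-cycles go to cocycles and that $\partial C_4(W)$ goes to coboundaries. For $k=3$ it gives the commutative square required in Example~\ref{linear}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $F$ be the composite \eqref{composite}. By Proposition~\ref{hurewicz} and Lemma~\ref{slant}, it is a braided $2$-monoidal functor with constraints $\phi(\eta^{\sq})$, and it is natural in $X$.

The point of $\Omega^2W$ corresponding to $f\colon X\to E_n$ is adjoint to $e\circ(\id_{S^2}\wedge f)$. Hence, for every chain $\sigma$ of $X$,
\[
F(f)(\sigma)=\iota_{n+2}\bigl(e_*(z\times f_*\sigma)\bigr)=(f^*\iota_n')(\sigma).
\]
As $\iota'_n$ is a fundamental cocycle, $F$ induces \eqref{classical}. This proves the first assertion.

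We turn to \eqref{formula}. Since $z$ has even degree, exchanging the first two factors carries $[I]\times z\times\sigma$ to $z\times[I]\times\sigma$. For a homotopy $H\colon f\to f'$ we therefore have
\[
F(H)(\sigma)=\iota_{n+2}\bigl(e_*(z\times H_*([I]\times\sigma))\bigr)=(H^*\iota_n'/[I])(\sigma).
\]
So $F$ satisfies \eqref{formula} for $\iota'_n$. An arbitrary fundamental cocycle has the form $\iota_n=\iota_n'+\delta b$ with $b\in C^{n-1}(E_n)$. Transport $F$ along the isomorphisms $f^*b\colon f^*\iota_n'\to f^*\iota_n$, that is, put
\begin{equation}\label{transport}
\begin{gathered}
\ch_X(f)=f^*\iota_n,\qquad\ch_X(H)=F(H)+(f')^*b-f^*b,\\
\ch^{\sq}_{f,g}=F^{\sq}_{f,g}+f^*b+g^*b-(f\sq g)^*b.
\end{gathered}
\end{equation}
This is again a functor, and all the data are natural in $X$. The constant map pulls $b$ back to zero, so the two sides of each of \eqref{M1}--\eqref{M5} change by the same amount. Thus $\ch_X$ is a braided $2$-monoidal functor. Finally, \eqref{stokes} gives $H^*\delta b/[I]\equiv(f')^*b-f^*b$, whence $\ch_X(H)\equiv H^*\iota_n/[I]$.\qed

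\section{Application to Differential Cocycles}\label{sec:app}

Fix a fundamental cocycle $\iota_n$, and let $\ch$ be the functor \eqref{transport}. Loop composition is the map $\alpha_n=\pr_1\varobar\pr_2$, so that $f\varobar g=\alpha_n(f,g)$. Write
\[
a=a_{\pr_1,\pr_2,\pr_3},\qquad s=s_{\pr_1,\pr_2},\qquad r=r_{\id}
\]
for its associativity, commutativity and unit homotopies, defined on $E_n^{\times3}$, $E_n^{\times2}$ and $E_n$ respectively.

\begin{theorem}\label{coherence}
There is a reduced cochain $A_n\in C^{n-1}(E_n\times E_n)$ with
\begin{align*}
\delta A_n&=\pr_1^*\iota_n+\pr_2^*\iota_n-\alpha_n^*\iota_n,\\
(\alpha_n\times1)^*A_n+\pr_{12}^*A_n&\equiv\ch(a)+(1\times\alpha_n)^*A_n+\pr_{23}^*A_n,\\
\mathrm{flip}^*A_n&\equiv\ch(s)+A_n,\\
(\id,\const)^*A_n&\equiv\ch(r).
\end{align*}
\end{theorem}

\begin{proof}
Let $A_n$ represent the morphism $\ch^{\varobar}_{\pr_1,\pr_2}$. The first equation records its source and target. By naturality, $(f,g)^*A_n$ represents $\ch^{\varobar}_{f,g}$ for all $f,g\colon X\to E_n$. The other three relations are then instances of \eqref{M2}, \eqref{M5} and \eqref{M3}.
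\end{proof}

The construction gives a formula for $A_n$. Choose a chain $m\in C_3(S^2\vee S^2)$ representing $m^{\varobar}$; the same chain serves for all $E$ and $n$. Let
\[
\mu\colon(S^2\vee S^2)\wedge(E_n\times E_n)\longrightarrow E_{n+2}
\]
be $e\circ(\id\wedge\pr_i)$ on the $i$-th summand. Then we may take
\[
A_n=\mu^*\iota_{n+2}/m+\pr_1^*b+\pr_2^*b-\alpha_n^*b,
\]
with $b=0$ if $\iota_n$ is the cocycle \eqref{desuspend}.

For a manifold $M$ we take $X=M_+$. We restrict cochains to smooth simplices, so that forms define cochains by integration. The following fact is from \cite[Section~2.1]{UpProd}, and we include essentially the same proof.

\begin{proposition}\label{homotopy}
Let $(c_0,\omega,h_0)$ and $(c_1,\omega,h_1)$ be differential cocycles. If there is a homotopy $H\colon c_0\to c_1$ with $h_0\equiv h_1+\ch(H)$, then they are equivalent.
\end{proposition}

\begin{proof}
On $I\times M$, the formula $K_t(u,x)=H(tu,x)$ defines a homotopy from $c_0\circ\pr$ to $H$. Hence
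\[
\bigl(H,\ \pr^*\omega,\ \pr^*h_0-K^*\iota_n/[I]\bigr)
\]
is a differential cocycle on $I\times M$. At $u=0$ the homotopy $K$ is constant, and at $u=1$ it is $H$. The two ends of this cocycle are therefore $(c_i,\omega,h_i+\delta g_i)$, $i=0,1$, for some cochains $g_i$. Extend $g_0,g_1$ by zero to a cochain $g$ on $I\times M$, and subtract $\delta g$ from the third component.
\end{proof}

\subsection{Proof of Theorem~\ref{addition}}

The formula for $\delta A_n$ shows that \eqref{sum} is a differential cocycle. The operation commutes with pullback. Adding the pullback of a fixed cocycle to a cocycle on $I\times M$ shows that it respects equivalence in each variable.

Let $x_i=(c_i,\omega_i,h_i)$ and $0=(\const,0,0)$. Apply Proposition~\ref{homotopy} to the homotopies $a_{c_1,c_2,c_3}$, $s_{c_1,c_2}$ and $r_{c_1}$. Its hypothesis is \eqref{M2}, \eqref{M5} and \eqref{M3} respectively, and we obtain
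\[
(x_1+x_2)+x_3\sim x_1+(x_2+x_3),\qquad x_2+x_1\sim x_1+x_2,\qquad x_1+0\sim x_1.
\]
Given $x=(c,\omega,h)$, let $\bar c$ be $c$ with the first loop coordinate reversed, and choose a homotopy $H\colon c\varobar\bar c\to\const$. The cochain
\[
\bar h=-h-(c,\bar c)^*A_n+H^*\iota_n/[I]
\]
satisfies $\delta\bar h=-\omega-\bar c^{\,*}\iota_n$. So $\bar x=(\bar c,-\omega,\bar h)$ is a differential cocycle, and
\[
x+\bar x=(c\varobar\bar c,\,0,\,H^*\iota_n/[I])\sim0
\]
by Proposition~\ref{homotopy}.\qed

\end{document}
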